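\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Proof of a First Order Region in a Staggered Extended 3-State Potts Model on the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 3-state Potts model with three-spin and chiral terms on the triangular lattice, with the downward triangles given a relative weight $\lambda$. For small $\lambda$ we prove that there is a first order thermal transition throughout a neighbourhood of the point where the ferromagnetic and the two antiferromagnetic ground states meet. The transition temperature and latent heat are found asymptotically, and the temperature is found exactly on two lines. The existence proof uses neither duality nor correlation inequalities, so it covers the chiral models.
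\end{abstract}

\maketitle

\section{Introduction}

The nearest neighbour 3-state Potts ferromagnet on the triangular lattice is rigorously known to have no latent heat \cite{DLM}. Three-spin and chiral terms \cite{SG,YL} embed it in a two-parameter family, whose phase diagram was simulated by Wang, Southern and Lavis \cite{WSL}. They found a first order region, bounded by a tricritical line, around the point ${\sf G}$ where nine ground states meet. Earlier series and simulations point the same way \cite{EW,Saito,Adler}. At ${\sf G}$ the model is a 3-state Baxter--Wu model, for which the evidence of a first order transition is again numerical \cite{AJ,Deng}. As far as we know, none of these first order transitions has been proved.

Here we let the two orientations of triangles carry different weights, as in Refs.~\onlinecite{BTA,WL,Deng}, and prove that the first order region exists when the ratio $\lambda$ of the weights is small. The case $\lambda=1$ simulated in Ref.~\onlinecite{WSL} is not reached. In our regime the model is a weak perturbation of a 3-state Newman--Moore model \cite{NM}. A first order transition on the self-dual line of the 2-state version in a field was reported in Refs.~\onlinecite{Sasa,Garrahan}.

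We follow the forbidden gap strategy \cite{KS,BK}, with coarse-grained contours as for Kac potentials \cite{LMP}. Chessboard estimates and cluster expansions are replaced by a local entropy inequality. The underlying mechanism, that entropy forces uniformity in a linear cellular automaton, is familiar in ergodic theory \cite{HMM}. We also borrow the Markov decomposition of entropy \cite{PH} and Matheron's dead leaves construction \cite{BGR}.

\section{The Model}

The energy $H_\Delta$ of a triangle is given in Table~\ref{tab1}, with the spins listed in sublattice order. The parameters $a,b$ are those of Ref.~\onlinecite{WSL}, and $J>0$. For $\lambda\ge0$ put
\begin{equation}
H_\lambda=\sum_{\rm up}H_\Delta+\lambda\sum_{\rm down}H_\Delta .
\end{equation}
On the line $a+b=3$, $H_\Delta$ is a sum of bond terms and $\lambda$ only rescales the temperature. This line contains the ferromagnet ${\sf F}(3/2,3/2)$ and the image ${\sf AF}(0,3)$ of the antiferromagnet. Thus $\lambda$ just redistributes the true three-spin coupling. The point ${\sf G}$ is $(0,0)$.

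\begin{table}[h]
\caption{Energies of a triangle\label{tab1}}
\begin{tabular}{c|cccc}
\hline\hline
Configuration & AAA & AAB & ABC & ACB\\
Degeneracy & 3 & 18 & 3 & 3\\
$H_\Delta/J$ & 0 & 1 & $a$ & $b$\\
\hline\hline
\end{tabular}
\end{table}

Take the sites in $\mathbb Z^2$, with distances in the maximum norm, and the spins in $\mathbb F_3$. The up and down triangles at $x$ are $\Delta_x=\{x,x+e_1,x+e_2\}$ and $\nabla_x=\{x,x+e_2,x+e_2-e_1\}$. Define
\begin{equation}
z_x=\sum_{y\in\Delta_x}\sigma_y,\qquad d_x=\sum_{y\in\nabla_x}\sigma_y,\qquad \chi_x=\sigma_{x+e_1}-\sigma_x .
\end{equation}
A triangle is of type AAB exactly when its sum is non-zero. We call $x$ a {\it defect} if $z_x\ne0$. Otherwise $\chi_x=0,1,2$ for AAA, ABC, ACB. Note that
\begin{equation}\label{row}
d_x=-(\sigma_{x-e_1}+\sigma_x+\sigma_{x+e_1})+z_x+z_{x-e_1}.
\end{equation}

Write $K=J/T$, $\ep=e^{-K}$ and $f=\lim|\Lambda|^{-1}\ln Z_\Lambda$. We use the variational principle \cite{Georgii}: $f$ is the maximum, over periodic measures, of the entropy minus the mean of $H_\lambda/T$ per site. The maximizers, called equilibrium states, are the periodic Gibbs states.

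\section{Symmetries}

The Hamiltonian is invariant under translations and rotations by $120^\circ$. We call the three rotated coordinate systems {\it frames}. As in Ref.~\onlinecite{WSL}, relabelling the spins permutes the energies of AAA, ABC and ACB, so we take $a,b\ge0$.

On a rectangle, the solutions of $z=d=0$ are the nine configurations $\sigma_x=\sigma_0+\chi(x_1-x_2)$, which we call {\it flat}. Let $X$ be the shift $(X\sigma)_x=\sigma_{x+e_1}$. Without defects, each row is $Y=-(1+X)$ times the row below. Since $X^3=1$ implies $Y^3=1$, the rows of period 3 generate a group $\mathcal P$ of 27 defect-free configurations with period 3 in both directions. It contains the flat configurations. Adding a uniform element of $\mathcal P$ leaves $z$ unchanged and makes each $\chi_x$ and each $d_x$ uniform.

Any $g\in\mathcal P$ can be switched off with few defects. Let $w=3^j$, and regard rows of period $w$ as polynomials modulo $X^w-1=(X-1)^w$. A row of $g$ is annihilated by $(1-X)^3$, so it is a polynomial of degree at most two times $(1-X)^{w-3}$. Since $(1-X)^2=1-XY$,
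\begin{equation}\label{wall}
(1-X)^{w-3}=\prod_{i=1}^{j-1}\bigl(1-(XY)^{3^i}\bigr).
\end{equation}
Row $w$ of $g$ is therefore a sum of at most $3\cdot2^{j-1}$ terms $\pm X^iY^h$ with $h<w$. Each term is cancelled by one defect per period, placed $h+1$ rows lower. The result is a {\it wall}: a configuration equal to $g$ in rows $\le0$ and to $0$ in rows $\ge w$, with at most $2(2/3)^j$ defects per unit length. Subtracting it from $g$ reverses the wall, and exchanging $x_1$ and $x_2$ gives vertical walls.

Two families are closed under duality. This will be used only to locate the transition exactly. For $a=b=0$, let $F(v_1,v_2)$ be the analogue of $f$ for the weights $1+v_1\one[z_x=0]$ and $1+v_2\one[d_x=0]$. Then \cite{Deng}
\begin{equation}\label{dual1}
F(v_1,v_2)=\ln(v_1v_2/3)+F(3/v_2,3/v_1).
\end{equation}
For $\lambda=0$ and $a=b$, let $w_1,w_2,w_3$ be the Boltzmann weights of AAA, AAB and ABC. Then \cite{BTA,WL} $f$ is invariant under
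\begin{equation}\label{dual2}
(w_1,w_2,w_3)\mapsto(w_1,w_2,w_3)-\tfrac13(w_1-3w_2-w_3)\,(2,-1,-1).
\end{equation}

\section{Results}

Let $u$ be the fraction of down triangles of type AAB.

\medskip\noindent{\bf Theorem.} {\it There are $\delta_0,c>0$ with the following property. Let $a,b,\lambda\ge0$, and suppose that $\delta=a+b+2\lambda$ lies in $(0,\delta_0]$. Then $H_\lambda$ has a first order transition at a coupling $K_c$ satisfying
\begin{equation}\label{Kc}
6e^{-K_c}=K_c\,\delta\,\bigl[1+O(e^{-cK_c})\bigr].
\end{equation}
At $K_c$ there are translation invariant Gibbs states with $u=O(1/K_c)$ and with $u=2/3+O(1/K_c)$. The latent heat per site is
\begin{equation}\label{latent}
2Je^{-K_c}\bigl[1+O(K_c^{-1/2})\bigr].
\end{equation}
If $a=b=0$, then $(e^{K_c}-1)(e^{\lambda K_c}-1)=3$ exactly. If $\lambda=0$ and $a=b$, then $3e^{-K_c}+e^{-aK_c}=1$ exactly.}
\medskip

We first show that, in any measure, regions which are neither ordered nor disordered lower the local free energy. We then show that regions of the same type can be joined at a much smaller cost. Together these facts exclude ergodic equilibrium states with intermediate $u$.

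Throughout, $C$ denotes absolute constants and $\delta$ is sufficiently small. The ratio $t=K\delta/6\ep$ increases with $K$. We work in the interval $|t-1|\le\ep^c$, with $c$ fixed below. There $K$ is large, and $aK$, $bK$ and $\lambda K$ are $O(\ep)$. Put
\[
U_x=Ka_{\chi_x}+\lambda K\one[d_x\ne0],\qquad (a_0,a_1,a_2)=(0,a,b).
\]
The contribution $E_x$ of $\Delta_x$ and $\nabla_x$ to $H_\lambda/T$ satisfies
\begin{equation}\label{energy}
(K-C\ep)\one[z_x\ne0]+U_x\le E_x\le K\one[z_x\ne0]+U_x+C\ep^2 .
\end{equation}
The mean of $U_x$ over uniform $\chi_x$ and $d_x$ is $2\ep t$. The constant configuration, and Jensen's inequality over $\mathcal P$, give respectively
\begin{equation}\label{lower}
f\ge0,\qquad f\ge\ln(1+2\ep)-2\ep t-C\ep^2 .
\end{equation}
If $z_x=z_{x-e_1}=0$ and $d_x\ne0$, then $\chi$ takes three different values at $x$, $x-e_1$ and $x-e_1+e_2$. In that case
\begin{equation}\label{flat}
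U_x+U_{x-e_1}+U_{x-e_1+e_2}\ge K\delta/2\ge2\ep .
\end{equation}

\begin{center}
The local free energy
\end{center}

Let $\mu$ be any probability measure on configurations, and let $\mathsf H$ denote Shannon entropy. Order the sites row by row upwards, and from left to right in each row. Put
\[
h_x^+=\mathsf H(\sigma_{x+e_2}\mid\text{all earlier spins}),\qquad h_x^-=\mathsf H(\sigma_x\mid\text{all later spins}).
\]
The other two frames attach four more such entropies to $\Delta_x$. Let $\phi_x$ be the mean of all six, minus $\E E_x$. Each of the six is at most $\mathsf H(z_x)$, so $\phi_x\le2\ep$. For a periodic measure, the mean of $\phi_x$ is the functional in the variational principle. Define the {\it deficit} of a set $Q$ and its normalized density by
\[
\D(Q)=\sum_{x\in Q}(4\ep^{1+c}-\phi_x),\qquad \gamma(Q)=\frac{\D(Q)}{\ep|Q|}.
\]
The symbol $\av{\cdot}$ means the expectation averaged over $x\in Q$.

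Let $R_x$ consist of the sites to the right of $x$ in its row and those to the left of $x+e_2$ in the next row. Let $p$ and $p'$ be the conditional laws of $\sigma_x$ and $\sigma_{x+e_2}$ given the spins on $R_x$. Put $g_x=\sum_{i<j}\sqrt{p_ip_j}$, and define $g'_x$ from $p'$ in the same way. Then $0\le g_x\le1$, and
\begin{equation}\label{hell}
\|p-\text{uniform}\|_1^2\le C(1-g_x),\qquad \ln3-\mathsf H(p)\le C(1-g_x).
\end{equation}
For $0\le\alpha\le1$ we claim that
\begin{equation}\label{basic}
\tfrac12(h_x^++h_x^-)-(K-\alpha)\mu(z_x\ne0)\le e^\alpha\ep\,\E(g_x+g_x').
\end{equation}
The two entropies can only increase if each is conditioned just on $R_x$ and the other of the two spins. Fix the spins on $R_x$, and relabel $\sigma_{x+e_2}$ so that $z_x=0$ when the two labels agree. Let $\pi$ be their joint law. Let $\mathsf N$ be the positive definite matrix with diagonal entries $1$ and other entries $e^\alpha\ep$. By the Jensen and Cauchy--Schwarz inequalities,
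\[
\sum_{i,j}\pi_{ij}\ln\frac{\sqrt{p_ip'_j}\,\mathsf N_{ij}}{\pi_{ij}}
\le\ln(\sqrt p\cdot\mathsf N\sqrt{p'})
\le\tfrac12\ln(1+2e^\alpha\ep g_x)+\tfrac12\ln(1+2e^\alpha\ep g'_x).
\]
Taking expectations proves (\ref{basic}).

Thus entropy is gained only where a spin is undetermined by $R_x$. Such a spin destroys order further up. To see this, choose $k$ with $3^k\le\ep^{-1/10}<3^{k+1}$, and let
\[
S=\Bigl\{3je_2-3ie_1:\ 0\le i\le j<3^k,\ \binom ji\not\equiv0 \pmod 3\Bigr\}.
\]
On $S$ let $m=\pm1$ be the residue of $(-1)^j\binom ji$. By Lucas' theorem $|S|=6^k$, and the Fourier transform of $m/|S|$ is a product of $k$ factors of the form
\[
\tfrac16\bigl[1-\zeta_2(1+\zeta_1)+\zeta_2^2(1-\zeta_1+\zeta_1^2)\bigr],\qquad|\zeta_1|=|\zeta_2|=1 .
\]
The six terms cannot all equal 1, so each factor has modulus at most some $\kappa<1$. Fix $0<c\le1/10$ so that $\kappa^k\le\ep^{4c}$ for small $\ep$.

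Let $\omega=e^{2\pi i/3}$. For $\psi\in\{\chi,d\}$ and $v\in\{0,-e_1,e_2\}$ define the {\it even} and {\it odd} averages
\[
\frac1{|S|}\sum_{s\in S}\omega^{\psi_{x+e_2+v+s}},\qquad
\frac1{|S|}\sum_{s\in S}m(s)\,\omega^{\psi_{x+e_2+v+s}} .
\]
Let $N_x$ be the event that all six even averages have modulus at most $\ep^{2c}$. Put
\[
n=\av{\one_{N_x}},\qquad W_x=\frac1{2\ep|S|}\sum_{s\in S}U_{x+e_2+s}\ge0 .
\]

\medskip\noindent{\bf Lemma 1.} {\it For any $\mu$ and any square $Q$ of side at least $\ep^{-3/4}$, we have $\gamma=\gamma(Q)\ge\ep^c$ and $\av{\one[z_x\ne0]}\le C\ep(1+\gamma)$. If $\gamma\le1$, then in each frame}
\begin{gather}
\av{|g_x-\one_{N_x}|+|g'_x-\one_{N_x}|+|W_x-\one_{N_x}|}\le C\gamma,\label{L1a}\\
\av{|\one_{N_x}-\one_{N_{x+v}}|}\le C|v|\gamma\qquad(|v|\le K^2),\label{L1b}\\
\av{\one[d_x\ne0]}=\tfrac23n+O(\gamma).\label{L1c}
\end{gather}

\noindent{\it Proof.} The bound on defects is (\ref{basic}) with $\alpha=1$. Fix a frame and let $\bar\phi=\av{\frac12(h^+_x+h^-_x)-E_x}$. Of the shape of $Q$ we use only that shifts by $O(3^k)$ change averages of bounded quantities by $O(\ep^{1/2})$, so all frames can be treated alike. Suppose that $\bar\phi\ge-9\ep$. Then the defect density is $O(\ep)$, again by (\ref{basic}).

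The spins on $R_x$ and a value $i$ of $\sigma_x$ have a unique defect-free continuation to the rows above $x$. Changing $i$ changes the first of these rows only at $x+e_2$. Another $3j$ rows higher, the change is $\pm B$ with $B=(-1)^j(1+X^3)^j$. By (\ref{row}), the changes of $(\chi,d)$ in that row and the next are, up to the same sign,
\[
\bigl((X-1)B,\ -(X^{-1}+1+X)B\bigr),\qquad
\bigl((1-X^2)B,\ (X^{-1}+2+2X+X^2)B\bigr).
\]
Hence each $\psi$ changes by $m$ or by $-m$ on each of the three sets $x+e_2+v+S$. The odd average therefore becomes $-\frac12(\text{odd})\pm\frac{\sqrt{-3}}2(\text{even})$.

Call a value {\it neutral} if its continuation lies in $N_x$. Call it {\it exceptional} if one of its odd averages has modulus at least $\ep^{2c}/2$. By the last formula, of any two distinct values, either both are neutral or one is exceptional. The neutral pairs contribute at most $p(\text{neutral})(1+g_x)/2$ to $g_x$. This is clear if all three values are neutral, and follows from $\sqrt{p_ip_j}\le(p_i+p_j)/2$ otherwise. The other pairs contribute at most $3\sqrt{p(\text{exceptional})}$.

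The continuation of the actual value agrees with $\sigma$ on the test sets unless there is a defect within distance $C3^k$ of $x$. That event has mean probability $O(\ep^{4/5})$. By Parseval's identity, the odd averages of any configuration have mean square at most $C\kappa^{2k}$ over $Q$. So the mean probability of an exceptional value is $O(\ep^{4c})$, and
\begin{equation}\label{gbound}
\av{g_x}\le\tfrac12\av{\one_{N_x}(1+g_x)}+C\ep^{2c}.
\end{equation}
The same holds for $g'_x$. On $N_x$ we have $W_{x+v}=t+O(\ep^{2c})$ for $v\in\{0,-e_1,e_2\}$. Now (\ref{energy}), (\ref{gbound}) and (\ref{basic}) with $\alpha=C\ep$ give, for each such $v$,
\begin{equation}\label{master}
\frac{\bar\phi}{2\ep}\le(1-t)n-\tfrac14\av{\one_{N_x}(2-g_x-g'_x)}-\av{\one_{N_x^c}W_{x+v}}+C\ep^{2c}.
\end{equation}
Thus $\bar\phi\le3\ep^{1+c}$ in all cases, and $\gamma\ge\ep^c$.

If $\gamma\le1$, it follows that $\bar\phi\ge-9\ep\gamma$ in each frame. Both subtracted terms in (\ref{master}) are then $O(\gamma)$. With (\ref{gbound}) this gives (\ref{L1a}). It also gives $\av{|W_{x+v}-\one_{N_x}|}\le C\gamma$ for $v=-e_1,e_2$, and (\ref{L1b}) follows by the triangle inequality.

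Finally, consider the fraction of $x+e_2+S$ on which $d\ne0$. On $N_x$ it is $2/3+O(\ep^{2c})$. By (\ref{flat}), apart from sites next to defects, it is at most $W_x+W_{x-e_1}+W_{x-e_1+e_2}$. By (\ref{L1a}) and (\ref{L1b}), its mean on $N_x^c$ is $O(\gamma)$. This proves (\ref{L1c}). $\square$

\begin{center}
The cost of mixed regions
\end{center}

For a square $Q$, let $u(Q)$ be the fraction of its sites with $d_x\ne0$. Given a tolerance $\xi$, say that $Q$ has {\it type O} if $u(Q)<\xi$ and {\it type D} if $|u(Q)-2/3|<\xi$. Otherwise it is {\it mixed}. Let $Q^*$ be the concentric square with 21 times the side.

\medskip\noindent{\bf Lemma 2.} {\it Let $K^{-450}\le\xi\le1/20$, and let $Q$ have side $s$ with $\ep^{-3/4}\le s\le\xi^2/(\ep K^3)$. For any $\mu$,}
\begin{equation}\label{L2}
\mu(Q\text{ is mixed})\le\frac{K^7\,\D(Q^*)}{\xi^2\ep s^2}.
\end{equation}

\noindent{\it Proof.} Suppose first that $\gamma=\gamma(Q^*)\le\gamma_0:=\xi^2K^{-7}$. Put
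\[
M=\lceil K\rceil,\qquad \eta=K^3\sqrt\gamma+K\sqrt{\ep s}\le2\xi/\sqrt K .
\]
Averages are over $Q^*$. For non-negative quantities they control averages over translates of $Q$ inside $Q^*$, up to a constant.

Let $I=\{x+ie_1:0\le i<M\}$, and let $\mathcal R$ denote the spins to the right of $I$ in its row. For $y\in I$, (\ref{L1a}) and (\ref{L1b}) let us replace the weight $\one_{N_x}$ by $g_y$ with mean error $CM\gamma$. The weight $g_y$ depends only on $R_y$. Also $g_y(1-g_y)\le|g_y-\one_{N_y}|$. By (\ref{hell}), the law of $\sigma_y$ and the spins to its right under $\one_{N_x}\mu$ is therefore within mean $\ell^1$ distance $CM\sqrt\gamma$ of a law uniform in $\sigma_y$. Making the spins of $I$ uniform one at a time, from left to right, gives
\begin{equation}\label{guess}
\av{\one_{N_x}\one[\sigma_I=\Psi_x(\mathcal R)]}\le3^{-M}+CM^2\sqrt\gamma\le C\eta
\end{equation}
for any functions $\Psi_x$, even if these use additional independent randomness.

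Let $O_x$ indicate that $z=d=0$ everywhere within distance $3M$ of $x$. We use this same variable in all three frames. Let $A_x$ indicate that $\sigma_y+\sigma_{y+e_1}+\sigma_{y+2e_1}\ne0$ for some $y\in I$. By (\ref{row}), $A_x\le1-O_x$. The condition $A_x=0$ determines $\sigma_I$ from $\mathcal R$, so (\ref{guess}) gives
\[
\av{\one_{N_x}O_x}\le\av{\one_{N_x}(1-A_x)}\le C\eta .
\]
On the other hand, average $O$ over $x+e_2+S$ and keep only the event $N_x^c$. A union bound with (\ref{flat}), (\ref{L1a}) and (\ref{L1b}) gives $\av{O_x}\ge1-n-CM^3\gamma$. Combining the two estimates,
\begin{equation}\label{same}
\av{|1-O_x-\one_{N_x}|+|A_x-\one_{N_x}|}\le C\eta .
\end{equation}

Let $Z=(z_y)_{y\in Q^*}$. By Lemma 1, $\mathsf H(Z)\le C\ep Ks^2$. By the chain rule, the conditional mutual informations $\mathsf I(\sigma_I;Z\mid\mathcal R)$ sum to at most $M\,\mathsf H(Z)$ along any row. Their mean is thus at most $CK^2\ep s$. By Pinsker's inequality, replacing $Z$ by a copy that is conditionally independent of $\sigma$ given $\mathcal R$ changes the law of $(\sigma_I,\mathcal R,Z)$ by at most $C\eta$ on average.

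Let $x$ be within $3s$ of $Q$ and let $0\le h\le2s$. The sum of the three consecutive spins starting at $y+he_2$ equals $(-1)^h\sigma_y$ plus a function of $Z$ and the spins to the right of $y$. So $A_{x+he_2}=0$ determines $\sigma_I$ from $(\mathcal R,Z)$. Replace $Z$ by its copy, then $A_x$ by $\one_{N_x}$, and apply (\ref{guess}). This shows that the event $\{A_x=1,\,A_{x+he_2}=0\}$ has mean probability at most $C\eta$. By (\ref{same}), so does $\{O_x=0,\,O_{x+he_2}=1\}$.

The other frames give the same bound in the directions $-e_1$ and $e_1-e_2$. Any vector of length at most $s$ is a sum of such steps in these three directions. If $o$ is the average of $O_x$ over $Q$, we conclude that $\E\,o(1-o)\le C\eta$. Also, (\ref{L1c}) for $Q$ and (\ref{same}) give $\E u(Q)=\frac23(1-\E o)+O(\eta)$. Since $\eta\ll\xi$, the measure cannot be concentrated on any one of the events
\[
\{u(Q)\ge\tfrac23+\xi\},\qquad
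\{\xi\le u(Q)\le\tfrac23-\xi,\ o\le\tfrac12\},\qquad
\{\xi\le u(Q)\le\tfrac23-\xi,\ o>\tfrac12\}.
\]

For general $\mu$, condition on which of these events, if any, occurs. By the chain rule, this raises the expected deficit by at most $\ln4$. The three mixed conditional measures have $\gamma(Q^*)>\gamma_0$, and the fourth has $\gamma(Q^*)\ge\ep^c$. Hence
\[
\D(Q^*)\ge\tfrac12\gamma_0\ep|Q^*|\,\mu(Q\text{ is mixed})+\ep^{1+c}|Q^*|-\ln4 .
\]
The last two terms have a positive sum, and (\ref{L2}) follows. $\square$
\medskip

Choose powers of two, each within a factor two of the stated value,
\[
s_1\approx K^{-904}/\ep,\quad s_2\approx K^{-4}/\ep,\quad \beta\approx K^2/\ep,\quad L\approx K^{3000}/\ep ,
\]
and put $\ell=L/16$. Divide the plane into nested cells of side $s_1$, with tolerance $K^{-450}$, cells of side $s_2$, with tolerance $1/20$, and {\it blocks} of side $L$. Let $B^+$ be a block $B$ with its eight neighbours. Call $B$ {\it good of type} $\tau\in\{O,D\}$ if all but a fraction $K^{-40}$ of the $s_1$-cells in $B^+$ have type $\tau$. Otherwise $B$ is {\it bad}. Neighbouring good blocks have the same type.

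Call two adjacent cells of equal size {\it discordant} unless both have type O or both have type D. If a $2\times2$ group of cells contains a discordant pair, then one of the cells, or their union, is mixed. So Lemma 2 bounds the expected number of discordant pairs.

Suppose that $B^+$ has fewer than $K^{-20}L/s_2$ discordant $s_2$-pairs. The rows and columns of cells free of such pairs cross each other and share one type. They miss at most $K^{-40}(L/s_2)^2$ cells. If there are also fewer than $K^{-40}(L/s_2)^2$ discordant $s_1$-pairs, then $B$ is good. By Markov's inequality,
\begin{equation}\label{bad}
\mu(B\text{ is bad})\le C\Bigl[\frac{K^{27}}{\ep s_2L}+\frac{K^{947}s_2^2}{\ep s_1^2L^2}\Bigr]\D(B^{++})\le\frac{CK^{31}}L\,\D(B^{++}),
\end{equation}
where $B^{++}$ is $B^+$ with a margin of width $30s_2$.

\begin{center}
Joining regions of the same type
\end{center}

Let $r^O_x$ be $K$ times the probability that $z$ or $d$ is non-zero somewhere within distance $4K^{200}$ of $x$. Let $r^D_x$ be the sum of $\E(2-g_y-g'_y)+\mathsf H(z_y)$ over the three frames and the sites $y$ within distance 3 of $x$. Suppose that $B'$ is almost surely good of type $\tau$, and that the block $B$ is $B'$ or one of its neighbours. Then
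\begin{equation}\label{err}
\frac1{L^2}\sum_{x\in B}r^\tau_x\le C\bigl(K^{-39}+\gamma(B)\bigr).
\end{equation}
For type O this is a union bound in each $s_1$-cell, with the defect bound of Lemma 1. For type D it follows from that bound, (\ref{L1a}) and (\ref{L1c}), and is trivial if $\gamma(B)>1$.

For a union $A$ of squares of a grid of mesh $\ell$, let $A^\circ$ be $A$ with a boundary layer of width $\beta$ removed.

\medskip\noindent{\bf Lemma 3.} {\it Let a box $\Lambda$ be partitioned into unions $A_j$ of grid squares, and let $\mu_j$ be any measures. For either $\tau$,}
\begin{equation}\label{L3}
\ln Z_\Lambda\ge\sum_j\Bigl[\sum_{x\in A_j}\phi_x(\mu_j)-C\sum_{x\in\partial A_j^\circ}\bigl(K^{-39}+r^\tau_x(\mu_j)\bigr)\Bigr]-O_K(|\partial\Lambda|).
\end{equation}

\noindent{\it Proof.} The layer $A_j\setminus A_j^\circ$ is a union of $\beta$-squares. By Lemma 1 it contributes at most $CK^2\ep^c$ to $\sum\phi_x$ per unit length. Triangles straddling $\partial A_j^\circ$ contribute at most $2\ep$ each. Both errors are allowed. Below we use the walls of Sec.~III with width $w\approx K^{120}$, which have at most $K^{-40}$ defects per unit length.

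{\it Type O.} Sample independently from the $\mu_j$, and keep the $j$th sample on $A_j^\circ$. For each of the six orders, its entropy there is at least the sum of the conditional entropies of the triangles inside $A_j^\circ$. Cut $\partial A_j^\circ$ into straight pieces of length between $K^{200}$ and $2K^{200}$. If a piece does not end at a corner and the sample is flat near it, attach the corresponding wall on the outside. Set all remaining spins to zero.

A piece with a wall creates $O(K^{-40})$ defects per unit length, including those at its ends. Any other piece creates $O(1)$ per unit length. Each defect costs $K$, and the other energies total $O(\ep w)$ per unit length. The entropy minus the energy of this trial measure gives (\ref{L3}).

{\it Type D.} Let $\tilde Z(A)$ be the free partition function of $A$, multiplied by $1/3$ for each site and by $3$ for each up triangle inside $A$. Then $\ln\tilde Z(\Lambda)=\ln Z_\Lambda+O(|\partial\Lambda|)$. We first show that, for finite $A$ and any $\mu$,
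\begin{equation}\label{cut}
\ln\tilde Z(A)\ge\sum_{x\in A}\phi_x-C\sum_{x\in\partial A}(\ep+r^D_x).
\end{equation}
Generate the spins of $A$ in order. Draw $\sigma_y$, where $y=x+e_2$, from its $\mu$-law given the spins on $(R_x\cup\{x\})\cap A$. Each conditioning set lies in the previous one together with the previous site. By induction, this trial measure agrees with $\mu$ on $(R_x\cup\{x,y\})\cap A$, and hence on every triangle inside $A$.

Site $y$ contributes entropy at least $h_x^+$ if $\Delta_x\subset A$, and at least $\mathsf H(\sigma_y|R_x)$ if $x\notin A$. If $x+e_1\notin A$, put $R'=R_x\setminus\{x+e_1\}\subset R_{x+e_1}$. The contribution is then at least
\[
\mathsf H(\sigma_x,\sigma_y|R')-\ln3\ \ge\ \mathsf H(\sigma_x|R_x)+\mathsf H(\sigma_{x+e_1}|R_{x+e_1})-\mathsf H(z_x)-\ln3 .
\]
By (\ref{hell}), the last two cases give at least $\ln3-Cr^D_y$, and the $\ln3$ cancels the unmatched factor $1/3$. For the reversed order, exchange the roles of $x$ and $y$. Averaging over the six orders proves (\ref{cut}).

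It remains to sum over the buffer $\Lambda\setminus\bigcup_jA_j^\circ$, with the same normalization and arbitrary spins outside it. Away from $\partial\Lambda$, the buffer consists of rectangles of width $2\beta$ and length $\ell'=\ell-O(\beta)$, separated by junctions of diameter $O(\beta)$. Set the spins to zero along $\partial\Lambda$ and on the junctions. Each junction costs $O(K\beta)\ll K^{-39}\ell$.

Consider a horizontal rectangle, at first with the weights $\ep^{\one[z\ne0]}$ only. Generate its rows upwards with independent $z$'s. Each $z$ is uniform with probability $3\ep/(1+2\ep)$ and is zero otherwise. The normalized sum is at least $3^{\ell'}(1+2\ep)^{2\beta\ell'}$ times the probability of arriving at the prescribed row above the rectangle. Expose the columns from right to left. A column containing a uniform $z$ ends in a uniform spin, so this probability is at least $3^{-\ell'}(1-e^{-K^2})^{\ell'}$. Vertical rectangles are the same with $x_1$ and $x_2$ exchanged.

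To restore $U$, add a uniform element of $\mathcal P$ inside the rectangle, switched off by walls along the long sides. This changes $O(K^{-40}\ell)$ of the $z$'s. It gives $U_x$ the mean $2\ep t$, except within $O(w)$ of the boundary. By Jensen's inequality and (\ref{energy}), the logarithm of the full normalized sum is at least
\[
2\beta\ell'\bigl(2\ep-2\ep t-C\ep^2\bigr)-CK^{-39}\ell\ \ge\ -CK^{-39}\ell .
\]
With (\ref{cut}) for each $A_j^\circ$, this proves (\ref{L3}). $\square$

\begin{center}
The forbidden gap
\end{center}

\noindent{\bf Lemma 4.} {\it Every equilibrium state $\mu$ that is invariant and ergodic under $L\mathbb Z^2$ has $u=O(1/K)$ or $u=2/3+O(1/K)$.}

\medskip\noindent{\it Proof.} Lemma 1 and (\ref{lower}) give $0\le f\le3\ep^{1+c}$. By (\ref{bad}), a block is bad with probability $O(\ep^{c/2})$. Group the bad blocks into clusters, counting diagonal neighbours as connected. Let $\rho_i$ be the probability that a given block lies in a cluster at least $i$ blocks across. Let $i_0$ be the first $i$ with $\rho_i>\ep^i$, or $\infty$ if there is none. Call a cluster {\it large} if it is at least $i_0$ blocks across, and {\it small} otherwise.

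A block lies in, or is surrounded by, a small cluster with probability at most $\sum_i(2i+1)^2\ep^i\le C\ep$. Almost surely it is surrounded by only finitely many. Small clusters cannot surround large ones. The outer boundary of a finite cluster is connected and good, so it has one type. Label each outermost small cluster, and its interior, by this type. Label the remaining good blocks by their own types. Then neighbouring labelled blocks have the same label, and every block touching a large cluster from outside is good of its label's type.

If $i_0=\infty$, all blocks have one label, which is deterministic by ergodicity, and the lemma follows. It also follows if either label has density at most $1/K$. We assume that $i_0<\infty$ and that both densities exceed $1/K$, and derive a contradiction. Put $\rho=\rho_{i_0}$.

Let $\Theta$ record the large clusters and the labels. It is specified by a root for each large cluster, the shapes of these clusters, and the labels next to them. The roots have density at most $\rho/i_0$, and $\rho>\ep^{i_0}$. So the entropy of $\Theta$ per block is at most
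\[
C\rho+(\rho/i_0)\ln(ei_0/\rho)\le CK\rho .
\]
Shift $(\sigma,\Theta)$ by a uniform vector in $[0,L)^2$, also recorded in $\Theta$, to make it stationary under $\mathbb Z^2$. From now on $\phi_x$, $\D$ and $r_x^\tau$ refer to $\mu(\cdot|\Theta)$. Sums over infinite sets mean expected sums per block. Put $\Phi(A)=\sum_{x\in A}(\phi_x-f)$. The entropy of $\sigma$ is that of $\Theta$ plus the conditional entropy, so
\begin{equation}\label{total}
\Phi(\mathbb Z^2)\ge-CK\rho .
\end{equation}
In particular, the mean of $\gamma(B)$ over all blocks is $O(\ep^c)$.

Let $V$ be the union of the blocks at most two steps from a large cluster. Setting $\sigma=0$ on $V$ gives a trial measure, and the variational principle yields $\Phi(V^c)\le CK\rho L$. By (\ref{total}), $\D(V)\le CK\rho L$. Hence
\begin{equation}\label{apriori}
\sum_{B\subset V}\gamma(B)\le CK\rho/(\ep L)\le K^{-39}\rho .
\end{equation}

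Fix a grid of mesh $\ell$. Let $\Lambda_\tau$ be the union of its squares that have label $\tau$ and lie at distance at least $3L/2$ from all large clusters. Every site belongs to $\Lambda_\tau$ with the same probability $\theta\ge1/(2K)$. Take independent copies $\Theta^1,\Theta^2,\dots$, and put
\[
A_j=\Lambda^j_\tau\setminus\bigcup_{i<j}\Lambda^i_\tau,\qquad\mu_j=\mu(\cdot|\Theta^j).
\]
The $A_j$ partition the plane. Apply Lemma 3 in a box, take expectations and let the box grow. Since $\sum_j(1-\theta)^{j-1}=1/\theta$, we find that $\Phi(\Lambda_\tau)/\theta$ is at most the error term of (\ref{L3}) per block.

The sites of $\partial A_j^\circ$ lie on a fixed family of lines, with $O(L)$ sites per block. By stationarity, expectations on these lines can be computed from the block averages (\ref{err}). Each such site is within $\beta+1$ of $\partial\Lambda^i_\tau$ for some $i\le j$.

If $i=j$, the site is between $3L/2$ and $2L$ from the large clusters of $\Theta^j$. Its block lies in $V$ and is next to a good block of type $\tau$. By (\ref{err}) and (\ref{apriori}), these sites contribute at most $CK^{-39}\rho L/\theta$.

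If $i<j$, the site is near $\partial\Lambda^i_\tau$ with probability $O(\rho)$, independently of $\Theta^j$. The expectation of $r^\tau_x$ restricted to label $\tau$ is $O(K^{-39})$. This follows from (\ref{err}), since blocks with that label which are not good of type $\tau$ have density $O(\ep)$. As $\sum_j(j-1)(1-\theta)^{j-2}=\theta^{-2}$, these sites contribute at most $CK^{-39}\rho L/\theta^2$. Therefore
\begin{equation}\label{pure}
\Phi(\Lambda_O)+\Phi(\Lambda_D)\le CK^{-38}\rho L .
\end{equation}

The rest of the plane, $\Lambda_*$, has area $O(\rho L^2)$ and perimeter $O(\rho L)$ per block. It contains $B^{++}$ for every block $B$ of a large cluster, and such a block is bad with conditional probability one. Complete $s_1$-cells have positive deficit. Those cut by $\partial\Lambda_*$ lower the deficit by at most $C\ep s_1\rho L$, because $\phi_x\le2\ep$. So (\ref{bad}) gives $\D(\Lambda_*)\ge K^{-31}\rho L/C$. Since $\ep^{1+c}L\ll K^{-31}$,
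\[
\Phi(\Lambda_*)\le-K^{-31}\rho L/C .
\]
Together with (\ref{pure}) this contradicts (\ref{total}), because $\rho>0$. $\square$

\begin{center}
The transition
\end{center}

We can now prove the Theorem. Consider a state as in Lemma 4, with defect density $\rho_z$. In it, the means of $h_x^\pm$ both equal the entropy density $h$. Also $\bar\phi=f$ and $\gamma\le4\ep^c$. By Lemma 1,
\[
n=\tfrac32u+O(\ep^c),\qquad\av{U_x}=2\ep\bigl(n+O(\ep^c)\bigr),
\]
and $f\ge0$ gives $h-K\rho_z\ge\av{U_x}-C\ep^2$.

If $u=O(1/K)$, we call the state ordered. Then (\ref{basic}) with $\alpha=1$ and (\ref{L1a}) give $\rho_z=O(\ep/K)$. Otherwise we call the state disordered. Then $h\le\rho_z\ln(2e/\rho_z)$ shows that $y=\rho_z/2\ep$ satisfies $y\ln(e/y)\ge1-O(1/K)$, so $y=1+O(K^{-1/2})$. In both cases the energy per site is $J\rho_z+O(J\ep/K)$.

Compare (\ref{master}) with (\ref{lower}). If $t\ge1+\ep^c/2$, we get $n=O(\ep^c)$, so the state is ordered. If $t\le1-\ep^c/2$, we get $1-n=O(\ep^c)$, so it is disordered. By convexity of $f$, the equilibrium energy is non-increasing in $K$, while $\ep$ varies only by a factor $1+O(\ep^c)$ in our interval. Hence there is a $K_c$ inside the interval with only disordered states below it and only ordered states above it. This gives (\ref{Kc}). Averaging over translations and taking limits from the two sides gives the two Gibbs states and the latent heat (\ref{latent}).

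\begin{center}
Point ${\sf G}$ and the line $a=b$, $\lambda=0$
\end{center}

In both cases the self-dual coupling stated in the Theorem has $t=1+O(\ep)$, so it lies in our interval. At ${\sf G}$, (\ref{dual1}) shows that $F(e^sv_1,e^sv_2)-s$ is then even in $s$. Its one-sided derivatives at $s=0$ are attained by equilibrium states. The mean of those two states satisfies
\[
(1-\ep)(1-\rho_z)+(1-e^{-\lambda K})(1-u)=1 .
\]
For $\lambda=0$ and $a=b$, (\ref{dual2}) shows that $f$ is even along the direction $(2,-1,-1)$. Let $\rho_*$ be the density of up triangles with three different spins. Some equilibrium state then satisfies
\[
2(1-\rho_z-\rho_*)-\rho_z/\ep-e^{aK}\rho_*=0 .
\]
Either identity gives $\rho_z+\av{U_x}=2\ep+O(\ep^2)$. But this quantity is $O(\ep/K)$ in ordered states and $4\ep[1+O(K^{-1/2})]$ in disordered states. So both kinds occur among the ergodic components, and the self-dual coupling is $K_c$. This completes the proof. $\square$

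\section{Summary}

For each sufficiently small $\lambda\ge0$, we have proved that the extended Potts model has a latent heat at every $(a,b)$ near ${\sf G}$, apart from the degenerate case $a=b=\lambda=0$. The region includes the chiral models and part of the line $a=0$, which has six ground states and continues to ${\sf AF}$. The point ${\sf F}$ has no latent heat for any $\lambda$, since the triangular random-cluster measure is unique for $1\le q\le4$ \cite{DLM}. Every path from this region to ${\sf F}$ therefore meets the boundary of the first order set. For small $\lambda$ this establishes the change of order that was seen numerically in Ref.~\onlinecite{WSL} for $\lambda=1$.

The constant $\delta_0$ is very small, and the first order transitions at $\lambda=1$ and at ${\sf AF}$ remain unproved. Our two phases are distinguished by their energy and local order, and we have not proved a spontaneous magnetization. Nor have we shown that the boundary of the first order set has tricritical exponents.

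\end{document}
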